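# A short proof of the Chen–Li extension theorem for punctured surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Li proved that a Lipschitz $W^{2,2}_{\rm loc}$ immersion of a punctured disk with square integrable second fundamental form can be reparametrized as a branched $W^{2,2}$-conformal immersion of the disk. We give a short, self-contained proof. The conformal type of the puncture is found by averaging the pointwise inequality $\Delta_g\log(|f|^2+s)\ge-\frac14|H|^2$ over circles. This needs only continuity at the puncture and $H\in L^2$. It therefore also proves their theorem on smooth immersions, without its area hypothesis.

## 1. Introduction

### The theorem

Let $D_R\subset\mathbb C$ be the open disk of radius $R$ about $0$. Write $D=D_1$ and $D_R^*=D_R\setminus\{0\}$, and let $g_0$ be the Euclidean metric.

A *weak immersion* of an open set $\Omega\subset\mathbb C$ is a map $f\in W^{2,2}_{\rm loc}(\Omega,\mathbb R^n)$ whose metric $g=df\otimes df$ satisfies $C_K^{-1}g_0\le g\le C_Kg_0$ a.e. on each compact $K\subset\Omega$. Its second fundamental form is $A_{ij}=(\partial_i\partial_jf)^\perp$, its mean curvature is $H=g^{ij}A_{ij}$, and its area measure is $\mu$. It is *conformal* if $g=e^{2u}g_0$. In that case $u=\log|\partial_1f|$ automatically lies in $W^{1,2}_{\rm loc}\cap L^\infty_{\rm loc}$.

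A *branched $W^{2,2}$-conformal immersion of $D$ with $0$ as its only possible branch point* is a conformal weak immersion of $D^*$ with $\int(1+|A|^2)\,d\mu<\infty$. See [CL2, Definition 2] and [KL, §3].

The main theorem of Chen and Li is the following.

**Theorem A** ([CL, Theorem 3.10]). *Let $f$ be a weak immersion of $D_2^*$ with $\|\nabla f\|_{L^\infty}<\infty$ and $\int|A|^2d\mu<\infty$. Then there is a homeomorphism $\phi:D\to D$ with $\phi(0)=0$ such that*

$$\phi,\phi^{-1}\in W^{2,2}_{\rm loc}\cap W^{1,\infty}_{\rm loc}(D^*),\qquad(\phi^{-1})^*g=e^{2u}g_0,\qquad u\in W^{1,2}_{\rm loc}\cap L^\infty_{\rm loc}(D^*).$$

*Moreover, $f\circ\phi^{-1}$ is a branched $W^{2,2}$-conformal immersion of $D$ with $0$ as its only possible branch point.*

Chen and Li also assume that $f$ is a $C^0$ immersion. By Lemma 1 below, this is automatic.

### Previous work

Osserman [Os] treated isolated singularities of minimal surfaces, and Gulliver [Gu] treated bounded mean curvature. For smooth immersions that are continuous at the puncture, [CL, Theorem 2.1] shows that the end is conformally a punctured disk under two hypotheses: $H\in L^2$, and the area in the ambient balls $B_{\rho_k}(f(0))$ is $o(\rho_k)$ for some $\rho_k\to0$. That proof uses varifolds and the monotonicity formula.

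The only proof of Theorem A known to me is the original one. It has two parts.

1. **Isothermal charts away from the puncture.** Chen and Li approximate $f$ by smooth embeddings and uniformize these. They pass to the limit using the Müller–Šverák estimate [MS] and Hélein's compactness theorem [He]. One can instead use moving frames, in the tradition of Chern [Ch] and Hélein. That route was proposed by Rivière [Ri] and completed by Lan, Martino and Rivière [LMR, Theorem IV.4].

2. **The conformal type of the end.** Chen and Li transfer the Müller–Šverák estimate to annuli. From it they derive, by Cauchy integrals and analytic continuation, a lower bound for the lengths of noncontractible loops. They apply this bound twice, to exclude a finite annulus and to identify the ends.

### What is new

We prove the following stronger statement.

**Theorem B.** *Let $R>1$. Let $f:D_R\to\mathbb R^n$ be continuous, and suppose that $f$ is a weak immersion of $D_R^*$ with $\int|H|^2d\mu<\infty$. Then:*

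1. *There is an orientation-preserving homeomorphism $\phi:D\to D$, with $\phi(0)=0$ and $\phi,\phi^{-1}\in W^{2,2}_{\rm loc}\cap W^{1,\infty}_{\rm loc}(D^*)$, such that $f\circ\phi^{-1}$ is a conformal weak immersion of $D^*$. If $f$ is smooth on $D_R^*$, then $\phi$ is a diffeomorphism of $D^*$.*
2. *There is a constant $C$ with $\mu\{x\in D^*:|f(x)-f(0)|\le\rho\}\le C\rho^2$ for all $\rho>0$. In particular, $\mu(D^*)<\infty$.*

Theorem B implies Theorem A. After rescaling, it also gives [CL, Theorem 2.1] with the area hypothesis deleted.

The main simplification is in §4, where one pointwise identity and two integrations in one variable replace all of part 2 above. The same argument replaces the varifold proof of [CL, Theorem 2.1].

Part 1 is proved in full in §§2–3. There the method is the known one of moving frames, and I claim only economy: the argument needs no small-energy assumption, no lifting theorem for the Gauss map and no approximation of the immersion. The Müller–Šverák estimate, Hardy spaces, compactness theorems for immersions and quasiconformal theory are not used anywhere.

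The proofs of Theorems A and B end in §4. Section 5 is a supplement. It gives an elementary proof of the theorem of Kuwert and Li that a branched immersion, as defined above, is $W^{2,2}$ across the puncture and has integer branching order.

### Tools and conventions

We use basic Sobolev calculus and complex analysis, the smooth Dirichlet problem, Sard's theorem, the coarea formula, Weyl's lemma and invariance of domain. As in [CL], we also use the Riemann mapping theorem and the classical uniformization of annuli [FK, §IV.6]:

> A Riemann surface homeomorphic to an open annulus is biholomorphic to $\{r_1<|z|<r_2\}$ for some $0\le r_1<r_2\le\infty$.

Call a homeomorphism $\psi$ between planar open sets *admissible* if it is locally bi-Lipschitz and of class $W^{2,2}_{\rm loc}$. Locally bi-Lipschitz changes of variables preserve null sets and the algebra $W^{1,2}_{\rm loc}\cap L^\infty_{\rm loc}$. By the chain rule, $\psi^{-1}$ is then admissible, and $f\circ\psi$ is a weak immersion whenever $f$ is. The terms of $\nabla^2(f\circ\psi)$ containing $\nabla^2\psi$ are tangential. Hence $|A|$, $H$ and $\mu$ are invariant under admissible changes of coordinates.

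The dot product is extended complex bilinearly to $\mathbb C^n$. For vector-valued functions we write $da\wedge db=\sum_j da^j\wedge db^j$.

## 2. Two lemmas

The first lemma replaces the inverse function theorem. A similar statement is proved by blow-up in [CL, Lemma 3.6].

**Lemma 1.** *A weak immersion $h$ is bi-Lipschitz near every point.*

*Proof.* Near the given point, $h$ is Lipschitz, and there is $c>0$ with $|dh_w(\xi)|\ge c|\xi|$ for a.e. $w$ and all $\xi$. Let $x\neq y$ be close to the point, and let $B$ be the disk with diameter $[x,y]$. Then

$$\frac1{|B|}\int_B|h(x)-h(y)-dh_w(x-y)|\,dw\le C|x-y|\,\|\nabla^2h\|_{L^2(B)},$$

with $C$ independent of $x$ and $y$. Indeed, by scaling we may take $|x-y|=1$. Neither side changes if an affine map is added to $h$, so we may assume that $h$ and $\nabla h$ have mean zero on $B$. The estimate then follows from Poincaré's inequality and the embedding $W^{2,2}(B)\subset C^0(\overline B)$.

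Consequently

$$|h(x)-h(y)|\ge\big(c-C\|\nabla^2h\|_{L^2(B)}\big)|x-y|.$$

The bracket is at least $c/2$ when $x$ and $y$ are close enough to the point. ∎

The second lemma is Wente's estimate [We] for measurable coefficients, known from [ChL] and [BG]. The idea of proving such estimates by the coarea formula comes from Bethuel and Ghidaglia [BG]; see also Topping [To].

**Lemma 2.** *Let $g$ be a measurable metric on a disk $B$ with $\Lambda^{-1}g_0\le g\le\Lambda g_0$, and let $*$ be its Hodge star. For $a,b\in W^{1,2}(B,\mathbb R^n)$, the equation*

$$d{*dv}=da\wedge db$$

*has a distributional solution $v\in W^{1,2}_0\cap L^\infty(B)$.*

*Proof.* Suppose first that $g,a,b$ are smooth on $\overline B$, and let $v$ be the smooth solution vanishing on $\partial B$. Take all norms and measures with respect to $g$. Put $q=|da|^2+|db|^2$ and $E=\int_Bq$.

Let $t\in(0,\max v)$ be a regular value. Then $\Gamma=\{v=t\}$ is a nonempty finite union of closed curves, which together bound $\{v>t\}$. On each such curve $\gamma$, we may subtract from $a$ its value at one point of $\gamma$ without changing $\int_\gamma a\cdot db$. Hence $|\int_\gamma a\cdot db|\le\int_\gamma|da|\int_\gamma|db|$. By Stokes' theorem and Cauchy–Schwarz,

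$$0<\int_\Gamma|dv|=\Big|\int_{\{v>t\}}d{*dv}\Big|=\Big|\int_\Gamma a\cdot db\Big|\le\Big(\int_\Gamma\sqrt q\Big)^2\le\int_\Gamma|dv|\int_\Gamma\frac q{|dv|}.$$

Thus $1\le\int_\Gamma q/|dv|$. Integrating in $t$, by Sard's theorem and the coarea formula, gives $\max v\le E$. The same argument applies to $-v$. Therefore

$$\|v\|_{L^\infty}\le E,\qquad\int_B|dv|^2=-\int_Bv\,da\wedge db\le E^2.$$

In general, choose smooth $a_k\to a$ and $b_k\to b$ in $W^{1,2}$, and smooth $g_k\to g$ a.e. with the same $\Lambda$. The solutions $v_k$ are bounded in $W_0^{1,2}\cap L^\infty$, so a subsequence converges weakly in $W_0^{1,2}$ to a bounded function $v$. Then $*_kdv_k\rightharpoonup *dv$ in $L^2$ and $da_k\wedge db_k\to da\wedge db$ in $L^1$. So $v$ solves the equation. ∎

## 3. Isothermal charts

**Proposition 3.** *Let $f$ be a weak immersion of $\Omega$. Near each point there is an orientation-preserving admissible chart $z$ such that $f\circ z^{-1}$ is conformal. These charts make $\Omega$ a Riemann surface. They are smooth if $f$ is smooth.*

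*Proof.* On a disk $B\Subset\Omega$, apply Gram–Schmidt to $\partial_1f,\partial_2f$. This gives an orthonormal tangent frame $\tau_1,\tau_2\in W^{1,2}\cap L^\infty(B)$. Put

$$\tau=\tau_1+i\tau_2,\qquad\sigma=\tau\cdot df,\qquad\omega=\tau_1\cdot d\tau_2.$$

The real and imaginary parts of $\sigma$ form a positive orthonormal coframe for $g$. So $|\sigma|^2=g$, and $\xi+i{*\xi}$ is a multiple of $\sigma$ for every real 1-form $\xi$. Differentiating $\tau_j\cdot\tau_k=\delta_{jk}$ gives

$$d\tau=i\omega\,\tau+(d\tau)^\perp,\qquad\text{hence}\qquad d\sigma=d\tau\wedge df=i\omega\wedge\sigma.\tag{1}$$

By Lemma 2 there is $v\in W^{1,2}\cap L^\infty(B)$ with $d{*dv}=d\tau_1\wedge d\tau_2=d\omega$. The $L^2$ form $*dv-\omega$ is closed, so it equals $d\chi$ for a real $\chi\in W^{1,2}(B)$. The form $e^{v+i\chi}\sigma$ has coefficients in $W^{1,2}\cap L^\infty$, and

$$d(e^{v+i\chi}\sigma)=e^{v+i\chi}(dv+i\,d\chi+i\omega)\wedge\sigma=e^{v+i\chi}(dv+i{*dv})\wedge\sigma=0.$$

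Hence $e^{v+i\chi}\sigma=dz$ for some $z\in W^{2,2}\cap W^{1,\infty}(B,\mathbb C)$.

The map $z$ has positive Jacobian a.e. and satisfies $|dz|^2=e^{2v}g$. Since $v$ is bounded, $z$ is a weak immersion into $\mathbb R^2$. By Lemma 1 and invariance of domain, it restricts to an admissible chart near each point. In this chart $f$ is conformal.

The transition maps are locally Lipschitz, and their differentials are a.e. orientation-preserving similarities. They therefore satisfy the Cauchy–Riemann equations weakly, and are holomorphic by Weyl's lemma. If $f$ is smooth, so are $\tau$, $v$, $\chi$ and $z$. ∎

## 4. The puncture

The following completion of a square is a regularized form of the computation behind Simon's monotonicity formula [Si]. We use it only pointwise.

**Lemma 4.** *Let $F$ be a conformal weak immersion with metric $e^{2u}g_0$. Let $s>0$ and $Q=|F|^2+s$. Then $\log Q\in W^{2,2}_{\rm loc}$, and a.e.*

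$$e^{-2u}\Delta\log Q=\frac{4s}{Q^2}+\Big|\frac{2F^\perp}Q+\frac H2\Big|^2-\frac{|H|^2}4.\tag{2}$$

*Proof.* The regularity follows from the chain rule. Differentiating $|\partial_1F|^2=|\partial_2F|^2$ and $\partial_1F\cdot\partial_2F=0$ shows that $\Delta F$ is normal. So $\Delta F=e^{2u}H$, and

$$e^{-2u}\Delta Q=4+2F^\perp\cdot H,\qquad e^{-2u}|\nabla Q|^2=4\big(Q-s-|F^\perp|^2\big).$$

Substitute these into $\Delta\log Q=\Delta Q/Q-|\nabla Q|^2/Q^2$. ∎

**Proof of Theorem B.** Assume $f(0)=0$. By Proposition 3 and uniformization, there is a biholomorphism $z$ from the Riemann surface $D_R^*$ onto an annulus $\{r_1<|z|<r_2\}$. Locally $z$ is a biholomorphic function of the charts, so it is admissible. A homeomorphism takes ends to ends. After replacing $z$ by $1/z$ if necessary, we may therefore assume that $x\to0$ corresponds to $|z|\to r_1$.

Write $z=e^{t+i\theta}$, and let $F(t,\theta)$ be $f$ in these coordinates. Then $F$ is conformal, and $F\to0$ uniformly in $\theta$ as $t\downarrow\log r_1$.

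By Lemma 1 the zeros of $F$ are isolated, hence countable. So we can choose $t_0<\log r_2$ such that $t<t_0$ on $D^*$ and $F$ has no zero on the circle $t=t_0$. For $s>0$ put

$$M_s(t)=\int_0^{2\pi}\log\big(|F(t,\theta)|^2+s\big)\,d\theta.$$

This function of one variable is in $W^{2,2}_{\rm loc}$, hence is $C^1$. Near the circle $t=t_0$, the map $F$ is Lipschitz and bounded away from $0$. Thus $M_s(t_0)\ge-C_0$ and $M_s'(t_0)\le C_0$, with $C_0$ independent of $s$.

Multiply (2) by $e^{2u}$, drop the square, and integrate over $(t,t_0)\times S^1$. For $\log r_1<t<t_0$ this gives

$$M_s'(t)+\int_{(t,t_0)\times S^1}\frac{4s}{Q^2}\,d\mu\le C_0+\frac14\int|H|^2d\mu=:C_1.\tag{3}$$

*Part 1.* By (3), $M_s'\le C_1$ for $t<t_0$. Hence $M_s(t)\ge-C_0-C_1(t_0-t)$. If $r_1>0$, letting $t\downarrow\log r_1$ gives

$$2\pi\log s\ge-C_0-C_1(t_0-\log r_1)\qquad\text{for all }s>0,$$

which is absurd. So $r_1=0$.

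Setting $z(0)=0$ now extends $z$ to a homeomorphism $D_R\to\{|z|<r_2\}$. The domain $z(D)$ is bounded and simply connected. Let $\Psi:z(D)\to D$ be a Riemann map with $\Psi(0)=0$. Then $\phi=\Psi\circ z$ has all the stated properties.

*Part 2.* Since $M_s$ has a finite limit at $-\infty$, there are $t_j\to-\infty$ with $M_s'(t_j)\to0$. So (3) gives $\int_{\{t<t_0\}}4sQ^{-2}d\mu\le C_1$. Take $s=\rho^2$, and note that $4sQ^{-2}\ge\rho^{-2}$ where $|F|\le\rho$. This proves the area bound. As $f$ is bounded on $D$, it follows that $\mu(D^*)<\infty$. ∎

**Proof of Theorem A.** Since $\nabla f$ is bounded, $f$ is Lipschitz on $D_2^*$ and extends continuously to $0$. Also $|H|^2\le2|A|^2$. Theorem B therefore provides $\phi$, and $f\circ\phi^{-1}$ is a conformal weak immersion of $D^*$. In particular, $u\in W^{1,2}_{\rm loc}\cap L^\infty_{\rm loc}(D^*)$. Finally, $\int_{D^*}(1+|A|^2)\,d\mu$ is finite and is unchanged by the reparametrization. ∎

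The global version [CL, Corollary 3.11] follows as well. On an oriented surface with finitely many punctures, use the charts of Proposition 3 away from the punctures, and the maps $\phi$ on disjoint disks around them. These charts form a holomorphic atlas in which $f$ is a branched conformal immersion.

## 5. Supplement: regularity at the branch point

The next proposition is due to Kuwert and Li [KL, Theorem 3.1], whose proof uses the Müller–Šverák estimate and a blow-up. It applies to $F=f\circ\phi^{-1}$ in Theorem A. We replace both tools by one holonomy estimate, integrated over concentric circles as in the classical proof of Wente's inequality. Step 3 follows [KL].

**Proposition 5.** *Let $F$ be a conformal weak immersion of $D^*$ with metric $e^{2u}g_0$ and $\int(1+|A|^2)\,d\mu<\infty$. Then*

$$u=m\log|z|+w,$$

*where $m\ge0$ is an integer and $w\in C^0\cap W^{1,2}_{\rm loc}(D)$. Moreover, $F\in W^{2,2}_{\rm loc}\cap W^{1,\infty}_{\rm loc}(D)$.*

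*Proof.* In this proof, integrals, norms of forms and $*$ are Euclidean. Use the frame $\tau_j=e^{-u}\partial_jF$, and put

$$\beta=|(d\tau)^\perp|=e^u|A|\in L^2(D).$$

The conformality relations give $\omega=-{*du}$. The tangential parts of $d\tau_1$ and $d\tau_2$ are orthogonal, so $d\omega=(d\tau_1)^\perp\wedge(d\tau_2)^\perp$. Thus $\Delta u=k$ on $D^*$ for a function $k$ with $|k|\le\beta^2$.

Extend $k$ by zero, and let $v\in W^{1,1}_{\rm loc}(\mathbb C)$ be its convolution with $\frac1{2\pi}\log|z|$. Then $u-v$ is harmonic on $D^*$. Hence

$$u=v+m\log|z|+\operatorname{Re}\Theta,\tag{4}$$

with $m\in\mathbb R$ and $\Theta$ holomorphic on $D^*$.

*Step 1: holonomy.* Fix $p\in D$. For a.e. $r<1-|p|$, the frame $\tau$ is absolutely continuous on the circle $\gamma=\partial D_r(p)$ and satisfies (1) along it. Parametrize $\gamma$ by arc length $\ell\in[0,L]$, and put

$$X(\ell)=\tfrac1{\sqrt2}\exp\Big(-i\int_0^\ell\omega\Big)\,\tau(\ell).$$

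By (1), $X'$ is normal. So $X'\cdot\overline X=0$ and $|X'|\le\beta$. Therefore

$$\exp\Big(-i\int_\gamma\omega\Big)-1=\big(X(L)-X(0)\big)\cdot\overline{X(0)}=\int_0^LX'(\ell)\cdot\big(\overline{X(0)}-\overline{X(\ell)}\big)\,d\ell.$$

Since $-\int_\gamma\omega=\int_\gamma\partial_\nu u$, this gives

$$\Big|\exp\Big(i\int_\gamma\partial_\nu u\Big)-1\Big|\le\Big(\int_\gamma\beta\Big)^2\le2\pi r\int_\gamma\beta^2.\tag{5}$$

Put $\kappa(p,r)=\int_{D_r(p)}k$. This tends to $0$ as $r\to0$, uniformly in $p$. By (4), for a.e. $r$ the flux $\int_\gamma\partial_\nu u$ equals $\kappa(p,r)+2\pi m$ if $|p|<r$, and $\kappa(p,r)$ otherwise.

Take $p=0$. Since $\beta\in L^2$, the right side of (5) tends to $0$ along some sequence of such radii $r\to0$. Hence $e^{2\pi im}=1$, that is, $m\in\mathbb Z$.

*Step 2: $v$ is continuous.* The left side of (5) now equals $|e^{i\kappa(p,r)}-1|$ for every $p$. For small $r$ we have $|\kappa|\le\pi$, and so $|\kappa|\le\frac\pi2|e^{i\kappa}-1|$. Thus for a.e. small $r$,

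$$|\kappa(p,r)|\le\pi^2r\int_{\partial D_r(p)}\beta^2.$$

Let $v_\varepsilon$ be the convolution of $k$ with $\frac1{2\pi}\log\max(|z|,\varepsilon)$. These functions are continuous and tend to $v$ in $L^1_{\rm loc}$. For $p$ in a compact subset of $D$ and small $\delta<\varepsilon$, Fubini's theorem gives

$$|v_\varepsilon(p)-v_\delta(p)|=\frac1{2\pi}\Big|\int_\delta^\varepsilon\kappa(p,r)\,\frac{dr}r\Big|\le\frac\pi2\int_{D_\varepsilon(p)}\beta^2.$$

The right side tends to $0$ uniformly as $\varepsilon\to0$. So $v$ is continuous on $D$.

*Step 3: conclusion.* The function $z^me^\Theta$ is holomorphic on $D^*$. Its modulus $e^{u-v}$ is square integrable near $0$, because the area is finite. It therefore extends holomorphically to $D$. It has no zeros in $D^*$ and has winding number $m$ on circles about $0$, so its order at $0$ is $m$. Thus $m\ge0$, and $\operatorname{Re}\Theta$ extends harmonically to $D$.

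It follows that $w=v+\operatorname{Re}\Theta$ is continuous on $D$, with $\Delta w=k\in L^1$. Apply the identity $2|\nabla w|^2=\Delta(w^2)-2w\Delta w$ to mollifications of $w$, and integrate against a cutoff function. This gives $w\in W^{1,2}_{\rm loc}(D)$.

Finally, $\partial_jF=e^u\tau_j$ with $e^u=|z|^me^w$. So $\nabla F$ is locally bounded on $D$, and by (1),

$$|\nabla^2F|\le Ce^u(|\nabla u|+\beta)\le Ce^w\big(m|z|^{m-1}+|\nabla w|+\beta\big)\in L^2_{\rm loc}(D).$$

Almost every line parallel to a coordinate axis misses the origin. These derivatives are therefore also the weak derivatives of $F$ on $D$. ∎
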